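\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Best-of-Both-Worlds Fairness\\ for Mixed Goods and Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible items among agents with additive valuations, where an item may have positive value for some agents and negative value for others.
Aziz, Bu, Lu, Mackenzie, Suzuki, Tao, and Walsh proved that there is always a lottery that is \emph{envy-free (EF)} in expectation and all of whose outcomes are \emph{envy-free up to one item (EF1)}.
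We give a short, self-contained proof of their theorem.
After one bundling step, the items are handed out in rounds.
Each round draws, from an envy-free lottery, a Pareto optimal member of a symmetric menu of partial allocations.
Pareto optimality alone forces the required correlation between goods and chores, so the proof needs no Hall-type decomposition, no flow network, and no separate constructions for few and for many chores.
\end{abstract}

\section{Introduction}

An allocation is \emph{envy-free (EF)} if nobody prefers another agent's bundle to her own.
With indivisible items this may be impossible, and there are two standard remedies.
One is to settle for \emph{envy-freeness up to one item (EF1)}, which tolerates envy that disappears when a single item is ignored.
The other is to randomize and ask for envy-freeness in expectation.
\citet{FSV20} showed that, for goods and additive valuations, one lottery can provide both guarantees: it is EF \emph{ex ante} and EF1 \emph{ex post}.

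Many division problems involve burdens as well as benefits, and the agents may disagree about which is which.
\citet{ABL26} extended the above ``best-of-both-worlds'' result to such mixed goods and chores.
Two proofs of their theorem are known, and both are considerably more involved than the proof for goods.
This leads to the question addressed here:
\begin{quote}\itshape
Can mixed goods and chores be handled by a single round-by-round argument, as goods can?
\end{quote}

\subsection{Our Result and Technical Overview}

We show that they can, by giving such a proof of the full theorem.

\begin{theorem}[\citealp{ABL26}]\label{thm:main}
Every instance with mixed goods and chores and additive valuations has a lottery over complete allocations that is ex-ante EF and ex-post EF1.
\end{theorem}

The proof occupies Sections~\ref{sec:bundling} and~\ref{sec:lottery}.
From outside it uses only the minimax theorem for finite games, the existence of stationary distributions, and Birkhoff's theorem.

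\subsubsection{Technical Challenges}

Goods and chores cannot be allocated independently.
Suppose that two agents both value an item $g$ at $1$ and an item $c$ at $-2$.
If the items go to different agents, the holder of $c$ remains envious whichever item is ignored.
Hence $g$ has to follow $c$.

Both known proofs obtain such a correlation by bundling items and then distinguishing two regimes, according to whether the remaining chores are few or many compared with the agents.
For many chores, \citet{ABL26} prove a probabilistic Hall-type decomposition theorem by means of Sion's minimax theorem and flow networks.
For few chores, they bundle again and analyze a random serial dictatorship by a coupling argument.

\citet{PV26} give a short reduction to the theorem of \citet{ALMS25} that some EF1 allocation is \emph{envy-freeable}, that is, can be made envy-free with subsidies.
The difficulty then lies in that theorem.
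Its algorithmic proof uses maximum-profit flows for many chores.
For few chores, it uses a refined bundling, a greedy expansion procedure, and an alternating-path argument.

\subsubsection{Core Technical Idea: Symmetric Menus}

We do not construct the correlation explicitly.
Call a set of partial allocations a \emph{menu} if it is closed under permuting the bundles.
Every menu has an envy-free lottery over its Pareto optimal members.
This is a weak form of a theorem of \citet{CT21}, and we prove it in Lemma~\ref{lem:menu}.
It therefore suffices to design a sequence of menus for which \emph{every} sequence of Pareto optimal choices is EF1.

The essential menu is the following: a prescribed number of agents each receive one chore together with any goods, and the others receive nothing.
In a Pareto optimal member, an agent who receives a chore values none of the leftover goods positively, since she could have been given that good as well.
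This is the correlation we need.
In the example above, if one agent is to receive a chore, the Pareto optimal members are exactly those that give $\{c,g\}$ to one agent.

\subsubsection{Proof Sketch for Theorem~\ref{thm:main}}

\paragraph{Bundling Preprocessing (Section~\ref{sec:bundling}).}
One extremal choice groups items into \emph{meta-goods}, so that every remaining chore outweighs any collection of meta-goods, and removing a meta-good can be simulated by removing one of its items.

\paragraph{The Lottery (Section~\ref{sec:lottery}).}
A first phase allocates the chores in rounds, using the menu above.
A second phase allocates the leftover meta-goods, at most one per agent in each round.
Each phase is EF1 by a telescoping sum.
An agent without a chore has no envy in the first phase, and an agent with a chore has no envy in the second.
Ignoring one item is therefore enough.

\subsection{Related Work}

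We list the sources of the ideas that we reuse.

\subsubsection*{Fair Division of Mixed Goods and Chores}

EF1 allocations of mixed goods and chores were shown to exist by \citet{ACIW22}.
Their double round-robin algorithm already makes the first round of chores the incomplete one, as we do.
Meta-goods and meta-chores come from \citet{ALMS25}, who combine them with the iterated matchings of \citet{BDN20}.
The two properties in our Proposition~\ref{prop:bundling} are versions of the small-goods-only and good-minimality properties of \citet[Section~5]{ABL26}; see also \citet[Section~3]{LLTZ26}.
Those papers reach them by iterative procedures, which we replace by an extremal choice.
The principle that agents with chores should have first claim on the goods also appears in all three papers on meta-goods just cited.
What we add is the menu of the first phase, and the observation that Pareto optimality in it enforces this principle for any number of chores.

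\subsubsection*{Best-of-Both-Worlds Fairness}

Drawing each round from an envy-free lottery is the scheme of the recursive probabilistic serial rule of \citet{FSV20}; see also \citet{AFSV24}.
\citet{CT21} showed that every set of allocations closed under swapping bundles admits a lottery that is envy-free and ex-ante Pareto efficient.
Our proof of the weaker Lemma~\ref{lem:menu} is the duality and stationary-distribution argument of \citet{PV26}, applied to a menu.
A similar device appears in the existence proof for correlated equilibria of \citet{HS89}.

\section{Preliminaries}

There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m\ge1$ indivisible items.
Agent $i$ has a value $v_i(h)\in\mathbb{R}$, of either sign, for each item $h$, and $v_i(S)=\sum_{h\in S}v_i(h)$ for $S\subseteq M$.

\paragraph{Allocation.}
A \emph{partial allocation} is a tuple $A=(A_1,\dots,A_n)$ of pairwise disjoint subsets of $M$.
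It is \emph{complete} if these bundles cover $M$.
A \emph{lottery} is a probability distribution over partial allocations.

\paragraph{Fairness Notions.}
We use the same two notions as \citet{ABL26}.

\begin{definition}
A lottery is \emph{ex-ante EF} if $\mathbb{E}[v_i(A_i)]\ge\mathbb{E}[v_i(A_j)]$ for all $i,j\in N$.
\end{definition}

By additivity, this says that the fractional allocation implemented by the lottery is envy-free.

\begin{definition}
An allocation $A$ is \emph{EF1} if, for all $i,j\in N$, either $v_i(A_i)\ge v_i(A_j)$, or some $h\in A_i\cup A_j$ satisfies $v_i(A_i\setminus\{h\})\ge v_i(A_j\setminus\{h\})$.
A lottery is \emph{ex-post EF1} if every allocation in its support is EF1.
\end{definition}

\subsection{Menus}

A \emph{menu} is a nonempty set $\mathcal F$ of partial allocations such that $(A_{\sigma(1)},\dots,A_{\sigma(n)})\in\mathcal F$ for every $A\in\mathcal F$ and every permutation $\sigma$ of $N$.
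A member $A$ is \emph{Pareto optimal in $\mathcal F$} if no $B\in\mathcal F$ has $v_i(B_i)\ge v_i(A_i)$ for all $i$, with at least one inequality strict.
We will use only the following consequence of $A$ being Pareto optimal in $\mathcal F$:
\begin{equation}\label{eq:star}
\text{if replacing the single bundle $A_i$ by $S$ gives a member of $\mathcal F$, then $v_i(A_i)\ge v_i(S)$.}\tag{$*$}
\end{equation}

\section{Bundling Preprocessing}\label{sec:bundling}

Consider all collections of pairwise disjoint subsets of $M$ in which each subset has strictly positive value for at least one agent.
The empty collection is allowed.
Choose such a collection $\mathcal G$ that covers as many items as possible and, subject to this, has as many members as possible.

The members of $\mathcal G$ are called \emph{meta-goods}.
The uncovered items form a set $Z$ and are called \emph{chores}.
A \emph{meta-chore} is the union of exactly one chore and any number, possibly zero, of meta-goods.

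\begin{proposition}\label{prop:bundling}
For every agent $i$:
\begin{enumerate}
\item every meta-chore $C$ satisfies $v_i(C)\le0$;
\item every meta-good $P$ contains an item $g$ with $v_i(P\setminus\{g\})\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $v_i(C)>0$, then replacing the meta-goods inside $C$ by $C$ itself covers one more item, contrary to the choice of $\mathcal G$.

For the second property, let $g$ be an item of $P$ that $i$ values most.
If $v_i(P\setminus\{g\})>0$, then also $v_i(g)>0$.
Replacing $P$ by $\{g\}$ and $P\setminus\{g\}$ then covers the same items with more sets, again a contradiction.
\end{proof}

\section{The Lottery}\label{sec:lottery}

Write $|Z|=kn+r$ with integers $k\ge0$ and $0\le r<n$.
The items are allocated in rounds.
In each round we select one member of a menu of partial allocations of the items that are still unallocated.
\begin{itemize}
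\item \textbf{Phase 1} has rounds $t=0,1,\dots,k$.
The menu of round $0$ consists of all ways to give one meta-chore to each of exactly $r$ agents and nothing to the others.
The menu of each round $t\ge1$ consists of all ways to give one meta-chore to every agent.
Let $C_i^t$ be the set that agent $i$ receives in round $t$.
\item \textbf{Phase 2} has rounds $t=1,\dots,m$.
The menu of each round consists of all ways to give every agent either one meta-good or nothing.
Let $P_i^t$ be the set that agent $i$ receives in round $t$.
\end{itemize}
These sets are indeed menus.
They treat the agents symmetrically, and they are nonempty because Phase~1 uses exactly $r+kn$ chores and Phase~2 may allocate nothing.
The final bundle of agent $i$ is $A_i=X_i\cup Y_i$, where
\[
X_i=C_i^0\cup\dots\cup C_i^k
\qquad\text{and}\qquad
Y_i=P_i^1\cup\dots\cup P_i^m .
\]

The next two lemmas give conditions on the individual rounds under which $A$ is fair ex ante and ex post.

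\begin{lemma}\label{lem:exante}
Suppose that in every round, given the earlier outcomes, the outcome is drawn from an ex-ante EF lottery.
Then the distribution of $A$ is ex-ante EF.
\end{lemma}

\begin{proof}
By additivity, $v_i(A_i)-v_i(A_j)$ is the sum of the corresponding differences in the $k+1+m$ rounds.
Each difference has nonnegative expectation given the earlier outcomes, and hence nonnegative expectation.
\end{proof}

\begin{lemma}\label{lem:expost}
Suppose that the outcome of every round is Pareto optimal in its menu.
Then $A$ is complete and EF1.
\end{lemma}

\begin{proof}
Phase~1 allocates all chores.
Every meta-good has positive value for some agent, so by \eqref{eq:star} each round of Phase~2 allocates at least one meta-good as long as any remain.
Since $|\mathcal G|\le m$, the allocation is complete.
Now fix two agents $i\ne j$.

In Phase~1 we have $v_i(C_i^t)\ge v_i(C_j^{t+1})$ for $0\le t<k$.
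If $C_i^t=\emptyset$, this is Proposition~\ref{prop:bundling}(1).
Otherwise it follows from \eqref{eq:star}, because the meta-chore $C_j^{t+1}$ is still unallocated after round $t$ and could have replaced $C_i^t$.
Moreover, $0\ge v_i(C_j^0)$, as $C_j^0$ is empty or a meta-chore.
Adding these inequalities gives
\begin{equation}\label{eq:one}
v_i(X_i\setminus C_i^k)\ge v_i(X_j).
\end{equation}

In Phase~2, the set $P_i^t$ could have been replaced by $\emptyset$ or, if $t<m$, by $P_j^{t+1}$.
By \eqref{eq:star}, we have $v_i(P_i^t)\ge0$ for all $t$, and $v_i(P_i^t)\ge v_i(P_j^{t+1})$ for $t<m$.
Adding up gives
\begin{equation}\label{eq:two}
v_i(Y_i)\ge0
\qquad\text{and}\qquad
v_i(Y_i)\ge v_i(Y_j\setminus P_j^1).
\end{equation}

\medskip\noindent\textit{Case 1: $C_i^k=\emptyset$.}
Then \eqref{eq:one} and \eqref{eq:two} give $v_i(A_i)\ge v_i(A_j\setminus P_j^1)$.
If $P_j^1=\emptyset$, agent $i$ does not envy $j$.
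Otherwise, Proposition~\ref{prop:bundling}(2) provides $g\in P_j^1$ with $v_i(P_j^1\setminus\{g\})\le0$, and so
\[
v_i(A_j\setminus\{g\})=v_i(A_j\setminus P_j^1)+v_i(P_j^1\setminus\{g\})\le v_i(A_i).
\]

\medskip\noindent\textit{Case 2: $C_i^k$ is a meta-chore.}
Let $c$ be its chore.
In round $k$ of Phase~1, the set $C_i^k$ could have been replaced by $\{c\}$, or by $C_i^k\cup P$ for any meta-good $P$ that is left for Phase~2.
By \eqref{eq:star}, we get $v_i(C_i^k\setminus\{c\})\ge0$, and $v_i(P)\le0$ for every such $P$.
Hence $v_i(Y_j)\le0\le v_i(Y_i)$.
Together with \eqref{eq:one}, this yields
\[
v_i(A_i\setminus\{c\})
=v_i(X_i\setminus C_i^k)+v_i(C_i^k\setminus\{c\})+v_i(Y_i)
\ge v_i(X_j)+0+v_i(Y_j)=v_i(A_j).
\]
In both cases the EF1 condition holds for $i$ and $j$.
\end{proof}

It remains to show that the hypotheses of the two lemmas can be met together.

\subsection{Envy-Free Lotteries over Pareto Optimal Outcomes}

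We use three classical facts.
\begin{itemize}
\item \emph{Minimax theorem} \citep{vN28}.
For every finite real matrix $(a_{st})$, we have $\min_p\max_t\sum_s p_sa_{st}=\max_y\min_s\sum_t y_ta_{st}$, where $p$ and $y$ range over probability vectors.
\item \emph{Stationary distributions.}
If a square matrix $(y_{ij})$ has positive entries and all row sums equal to $1$, then some probability vector $\pi$ with positive entries satisfies $\sum_i\pi_iy_{ij}=\pi_j$ for all $j$.
\item \emph{Birkhoff's theorem} \citep{Bir46}.
A nonnegative square matrix whose rows and columns all sum to $1$ is a convex combination of permutation matrices.
\end{itemize}

\begin{lemma}\label{lem:menu}
Every menu $\mathcal F$ has an ex-ante EF lottery supported on members that are Pareto optimal in $\mathcal F$.
\end{lemma}

\begin{proof}
Let $\mathcal F^*$ be the set of Pareto optimal members, which is finite and nonempty.
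Write $e_{ij}(B)=v_i(B_j)-v_i(B_i)$.
Suppose that every lottery over $\mathcal F^*$ has $\mathbb E[e_{ij}(B)]>0$ for some pair $(i,j)$.
By the minimax theorem, there is a probability distribution $y$ on $N\times N$ such that
\begin{equation}\label{eq:dual}
\sum_{i,j}y_{ij}\,e_{ij}(B)>0\qquad\text{for all }B\in\mathcal F^*.
\end{equation}
These finitely many strict inequalities survive mixing $y$ with a little of the uniform distribution, so we may assume that all $y_{ij}$ are positive.
Since $e_{ii}=0$, we may then increase the diagonal entries until every row of $y$ sums to $1$.
Let $\pi$ be a stationary distribution of this matrix.
Row $i$ and column $i$ of the matrix $(\pi_iy_{ij})$ both sum to $\pi_i$.
Adding $1-\pi_i$ to its $i$th diagonal entry, for each $i$, gives a nonnegative matrix $D$ whose rows and columns all sum to $1$.

Let $B\in\mathcal F$ maximize $\sum_i v_i(B_i)/\pi_i$.
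The weights are positive, so $B\in\mathcal F^*$.
Since $\mathcal F$ is a menu, maximality gives $\sum_i e_{i\sigma(i)}(B)/\pi_i\le0$ for every permutation $\sigma$.
Averaging these inequalities over a Birkhoff decomposition of $D$, and using $e_{ii}=0$ again, we obtain
\[
0\ \ge\ \sum_{i,j}D_{ij}\,\frac{e_{ij}(B)}{\pi_i}\ =\ \sum_{i,j}y_{ij}\,e_{ij}(B),
\]
which contradicts \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each round, draw the outcome from the lottery that Lemma~\ref{lem:menu} provides for the current menu.
The resulting lottery is ex-ante EF by Lemma~\ref{lem:exante}.
Every allocation in its support is complete and EF1 by Lemma~\ref{lem:expost}.
\end{proof}

\section{Discussion}

We have derived the compatibility of ex-ante EF and ex-post EF1 for mixed goods and chores from one bundling step and two kinds of rounds.

Lemma~\ref{lem:expost} allows any Pareto optimal choices, so it has a deterministic consequence as well.
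In every round, choose a member of the menu with the largest sum of values.
The resulting allocation is EF1.
No permutation of the bundles increases the sum of values in any round, so none increases it for $A$.
This condition characterizes envy-freeability \citep{HS19,Azi21}.
We thus also recover the existence of an EF1 and envy-freeable allocation, due to \citet{ALMS25}, though not their polynomial-time algorithm.

Like Theorem~\ref{thm:main} itself, our argument concerns existence only.
The menus can have exponential size, and we do not address the question, left open by \citet{ABL26}, of computing such a lottery in polynomial time.
Finally, Lemma~\ref{lem:menu} does not use additivity, and it would be interesting to find suitable menus for other classes of valuations.

\end{document}
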